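# On the growth of Drinfeld doubles with the rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rank-finiteness raises two quantitative questions: how large a modular category of rank r can be, and how many such categories there are. We study both for Drinfeld doubles of finite groups. If the double of a group of order pⁿ has rank r, then n ≤ r^{1/3+o(1)} and n ≤ 4^{log_p r}. The second bound is a rank-finiteness statement uniform in p, and its analogue for the class number is false. As an application, the number of doubles of nilpotent groups of rank at most r is at most exp(r^{2/3+o(1)}), and so is subexponential.

## 1. Introduction

Bruillard, Ng, Rowell and Wang proved that only finitely many modular categories have a given rank [BNRW1]. They classified rank 5 using Galois symmetry and representations of SL(2,ℤ) [BNRW2], and this approach has since been carried to rank 12 at the level of modular data [NRW]. For large rank, they asked how the dimension and the number of modular categories grow [BNRW1, §4]. They also recorded Etingof's observation that twisted doubles of p-groups make this number superpolynomial.

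The known upper bounds are far larger. Li [Li] proved that FPdim(𝒞) ≤ exp(90·2^r r⁷) in rank r, and that only the largest weakly integral subcategory can be responsible for a doubly exponential size.

The basic integral examples are the doubles Z(Vec_G) of finite groups. Their dimension is |G|², and their rank is at least the class number k(G). Lower bounds for k(G) [P1, Ke, BMT] give log|G| ≤ r^{1+o(1)}. For nilpotent groups, Jaikin-Zapirain [J] gained a logarithmic factor over the linear bound. These estimates are too weak to yield even an exponential bound on the number of doubles by the usual enumeration of groups. We save a power of r by using all the simple objects of the double, together with the action of SL(2,ℤ).

Throughout, log denotes the logarithm to base 2, and **M = log(2r)**. The main results are as follows.

**Theorem 1.1.** *Let G be a group of order pⁿ > 1, with p prime, and let r be the rank of Z(Vec_G). Then*

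1. *log|G| ≤ 3 r^{1/3} M^{10/3};*
2. *n ≤ 4^{log_p r}.*

By part (2), a double of rank at most p^L has dimension at most p^{2·4^L}, whatever the prime p. No statement of this kind holds for Rep(G). Indeed, Kovács and Leedham-Green [KL] constructed groups of order p^p with fewer than p³ conjugacy classes. We extend part (2) to solvable groups in Corollary 4.1.

**Theorem 1.2.** *Let r ≥ 2, and count categories up to equivalence.*

1. *There are at most 2^{45 r^{2/3} M⁹} categories Z(Vec_G) of rank at most r with G nilpotent. The same bound holds if all twists Z(Vec_G^ω) of these groups are included.*
2. *There are at most 2^{10 r M⁸} categories Z(Vec_G^ω) of rank at most r with G nilpotent.*

These results fall short of the questions in [BNRW1], which concern all modular categories and which we do not settle. Twisting can lower the rank, so Theorem 1.2(2) counts more categories than part (1). For that larger class we miss subexponential growth by a power of log r in the exponent.

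Section 2 recalls the simple objects of a double. Section 3 relates the rank to orders of elements and to the lower central series. Section 4 proves the theorems.

## 2. Drinfeld doubles

### 2.1. Simple objects

We work over ℂ. Let G be a finite group and ω a normalized 3-cocycle on G with values in ℂ^×. By [DPR], the simple objects of Z(Vec_G^ω) are indexed by a conjugacy class [x] together with a simple module over the twisted group algebra of C_G(x) for the 2-cocycle

α_x(g,h) = ω(x,g,h) ω(g,h,x) / ω(g,x,h).

For trivial ω the rank is therefore

k₂(G) := Σ_{[x]} k(C_G(x)).

This is the number of commuting pairs in G up to simultaneous conjugation. By Burnside's lemma,

(2.1)  |G|·k₂(G) = #{(x,y,z) ∈ G³ : x, y, z commute pairwise}.

Similarly, a finite group H has exactly |H|·k(H) commuting pairs. Equivalently, the average of |C_H(z)| over z ∈ H is k(H).

If G is nilpotent, then Z(Vec_G^ω) is the Deligne product of twisted doubles of the Sylow subgroups of G. Ranks multiply under this product.

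**Lemma 2.1.** *If Z(Vec_G^ω) has rank r, then r ≥ Σ_{[x]} ord(x). In particular, k(G) ≤ r and every element of G has order at most r.*

*Proof.* For h ∈ C_G(x) we have α_x(x,h) = ω(x,h,x) = α_x(h,x). So the basis element belonging to x is central in the twisted group algebra. Its powers span a central subalgebra of dimension ord(x). The algebra is semisimple, so it has at least ord(x) simple modules. ∎

### 2.2. The lower central series

Let G be a nontrivial p-group of class c, with lower central series G = γ₁ > ⋯ > γ_c > γ_{c+1} = 1. We use the standard inclusion [γ_i, γ_j] ⊆ γ_{i+j}. The *depth* of x ≠ 1 is the index i with x ∈ γ_i ∖ γ_{i+1}, and the identity has depth ∞.

**Lemma 2.2.** *Suppose that k(G) ≤ r. Then:*

1. *log|G| ≤ c log r;*
2. *the derived length of G is at most M;*
3. *for 1 ≤ i ≤ c, the subgroup A_i = γ_{c+1−i} has order at least p^i and centralizes γ_i.*

*Proof.* The factor γ_i/γ_{i+1} is central in G/γ_{i+1}, so its order is at most k(G/γ_{i+1}) ≤ r. This gives (1).

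Each set γ_i ∖ γ_{i+1} contains a conjugacy class, so c ≤ r. The j-th derived subgroup lies in γ_{2^j}. Hence the derived length is at most 1 + log c ≤ M.

Finally, A_i has a series with i nontrivial factors, and [A_i, γ_i] ⊆ γ_{c+1} = 1. ∎

## 3. Arithmetic properties of doubles of p-groups

### 3.1. Orders of elements

The first lemma combines two known ideas. The Jordan block estimate is standard for almost regular automorphisms (see [Kh, Ch. 2]). The comparison of class numbers with average element orders appears in [J].

**Lemma 3.1.** *Let Q be a nontrivial p-group whose class number and exponent are at most r. Then at least half of the elements z ∈ Q satisfy*

ord(z) ≥ log|Q| / M³.

*Proof.* The average of |C_Q(z)| is k(Q) ≤ r. So at least half of the elements satisfy |C_Q(z)| ≤ 2r. Fix such an element z.

Refine the derived series of Q by taking successive p-th powers in each factor. The derived length is at most M by Lemma 2.2, and the exponent is p^e with e ≤ log r. We obtain a series of normal subgroups with at most M² elementary abelian factors.

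Let V = A/B be one of these factors, viewed as an 𝔽_p-space on which z acts by conjugation. Since ord(z) is a power of p, we have (z−1)^{ord(z)} = 0 on V. Therefore

dim V ≤ ord(z)·dim C_V(z).

Centralizer orders do not increase on passing to a quotient, so

|C_V(z)| ≤ |C_{Q/B}(zB)| ≤ |C_Q(z)| ≤ 2r.

Thus log|V| ≤ ord(z)·M. Summing over the factors proves the lemma. ∎

**Corollary 3.2.** *If G is a p-group and Z(Vec_G^ω) has rank r, then log|G| ≤ (2r)^{1/2} M³.*

*Proof.* We may assume G ≠ 1. By Lemmas 2.1 and 3.1,

r ≥ (1/|G|) Σ_{x∈G} |C_G(x)|·ord(x) ≥ (1/|G|) Σ_{x∈G} ord(x)² ≥ (log|G|)² / (2M⁶). ∎

### 3.2. The action of SL(2,ℤ)

For the rest of this section, G is a nontrivial p-group of class c, and r = k₂(G).

The modular representation of Z(Vec_G) is the permutation representation of SL(2,ℤ) on classes of commuting pairs. We use only the transvection (x,y) ↦ (xy,y). The next lemma shows that an element of large depth commutes with many elements of smaller depth, and this will force the transvection to have many long orbits.

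**Lemma 3.3.** *Let x have depth i ≤ c, and put Q = C_G(x)/(C_G(x) ∩ γ_i). Then k(Q) ≤ r and log|Q| ≥ i − log r.*

*Proof.* Write C = C_G(x). Then k(Q) ≤ k(C) ≤ r.

By Lemma 2.2(3), the normal subgroup A_i lies in C and is centralized by C ∩ γ_i. So every C-conjugacy class inside A_i has at most |Q| elements. It follows that

r ≥ k(C) ≥ |A_i|/|Q| ≥ 2^i/|Q|. ∎

**Lemma 3.4.** *For a, b ∈ G, the elements of the coset a⟨b⟩ have at most M distinct depths.*

*Proof.* Choose u ∈ a⟨b⟩ of maximal depth. Every element of the coset has the form ub^t.

If b^t has smaller depth than u, then ub^t has the same depth as b^t. Otherwise ub^t has depth at least that of u, and equality holds by maximality.

The depth of b^t depends only on the subgroup ⟨b^t⟩. By Lemma 2.1, the cyclic p-group ⟨b⟩ has order at most r, so it has at most log r nontrivial subgroups. Hence at most 1 + log r depths occur. ∎

**Proposition 3.5.** *We have c ≤ log r + (6r)^{1/3} M^{7/3}.*

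*Proof.* Assume c > log r. For each integer i with log r < i ≤ c, choose an element x_i of depth i, and put

C_i = C_G(x_i),  q_i = (i − log r)/M³.

For y ∈ G, let o_i(y) be the order of yγ_i in G/γ_i. This is a class function on G. For y ∈ C_i, it equals the order of the image of y in C_i/(C_i ∩ γ_i).

By Lemmas 3.3 and 3.1, the set

Y_i = {y ∈ C_i : o_i(y) ≥ q_i}

contains at least half of C_i. It is a union of conjugacy classes of C_i. Each of these classes has at most |C_i|/q_i elements, because |C_{C_i}(y)| ≥ ord(y) ≥ q_i. So a set R_i of representatives for these classes has at least q_i/2 elements.

Let Ω be the set of triples (i,y,j) with log r < i ≤ c, y ∈ R_i and 0 ≤ j < o_i(y). Comparing a sum with an integral gives

(3.1)  |Ω| ≥ Σ_i q_i²/2 ≥ (c − log r)³ / (6M⁶).

Send (i,y,j) to the G-conjugacy class of the commuting pair (x_i y^j, y). We claim that each fibre of this map has at most M elements.

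Fix a commuting pair (a,b), and suppose that it is conjugate to (x_i y^j, y). Then (ab^{−j}, b) is conjugate to (x_i, y). We recover the triple in three steps.

- The element ab^{−j} ∈ a⟨b⟩ has depth i. By Lemma 3.4, there are at most M possibilities for i.
- Given i, the condition ab^{−j} ∈ γ_i determines j modulo o_i(b). Since o_i(b) = o_i(y) and 0 ≤ j < o_i(y), it determines j.
- Given i and j, the G-class of the pair (x_i, y) is known. This determines the C_i-class of y, and hence y ∈ R_i.

This proves the claim. There are r classes of commuting pairs, so |Ω| ≤ Mr. Together with (3.1), this gives (c − log r)³ ≤ 6rM⁷. ∎

### 3.3. Growth of the lower central quotients

Put L = log_p r, and a(s) = log_p |G : γ_s| for s ≥ 1.

**Proposition 3.6.** *For 1 ≤ s ≤ c,*

a(2s) ≤ 2a(s) − s + L.

*Proof.* Take x ∈ A_s and a commuting pair y, z ∈ γ_s. By Lemma 2.2(3), these three elements commute pairwise. Counting such triples and using (2.1), we get

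|G|·r ≥ |A_s|·|γ_s|·k(γ_s).

The quotient γ_s/γ_{2s} is abelian, so k(γ_s) ≥ p^{a(2s)−a(s)}. Also |A_s| ≥ p^s and |γ_s|/|G| = p^{−a(s)}. Taking logarithms to base p gives L ≥ s + a(2s) − 2a(s). ∎

## 4. Applications to classification

### 4.1. Bounds on the dimension

*Proof of Theorem 1.1.* (1) Proposition 3.5 gives c ≤ 3r^{1/3}M^{7/3}. By Lemmas 2.1 and 2.2(1), log|G| ≤ cM.

(2) Let J be the least integer with 2^J > c. Then a(1) = 0 and a(2^J) = n. For 0 ≤ j < J, Proposition 3.6 with s = 2^j reads

a(2^{j+1})/2^{j+1} − a(2^j)/2^j ≤ −1/2 + L/2^{j+1}.

Summing over j gives n/2^J ≤ L − J/2. Put t = L − J/2, which is therefore positive. Then

n ≤ t·2^J = t·4^{−t}·4^L ≤ 4^L. ∎

To pass to solvable groups we use a theorem of Keller [Ke, Theorem 3.1]: there is an absolute constant β > 0 such that k(H) ≥ |H|^β for every finite solvable group H with trivial Frattini subgroup.

**Corollary 4.1.** *There is an absolute constant C with the following property. If G is solvable, Z(Vec_G) has rank r, and pⁿ divides |G|, then n ≤ r^{C/log p}. In particular, n is bounded in terms of log_p r alone.*

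*Proof.* We may assume n ≥ 1, so that L = log_p r ≥ 1 by Lemma 2.1.

The Fitting subgroup F contains the Frattini subgroup Φ(G). Keller's theorem, applied to G/Φ(G), gives |G:F| ≤ r^{1/β}. By (2.1),

k₂(F) ≤ |G:F|·k₂(G) ≤ r^{1+1/β}.

The Sylow p-subgroup of F is a direct factor of F, so its double also has rank at most r^{1+1/β}. Theorem 1.1(2) now gives

n ≤ L/β + 4^{(1+1/β)L} ≤ 2·4^{(1+1/β)L} ≤ 2^{(3+2/β)L}.

Take C = 3 + 2/β. ∎

### 4.2. Counting doubles

The following is a version of the usual enumeration of p-groups by central extensions.

**Lemma 4.2.** *Let p be prime and n ≥ 1. Up to isomorphism, there are at most r^{2n²} pairs (G,[ω]) with |G| = pⁿ, k(G) ≤ r and [ω] ∈ H³(G,ℂ^×).*

*Proof.* We may assume that such a group exists, so p ≤ r. Let d be the largest integer with p^d ≤ r. Then p^{d+1} ≤ r².

Write b_i(Q) = dim H^i(Q,𝔽_p). Every quotient Q of such a group G has k(Q) ≤ r. Since |Q/[Q,Q]| ≤ k(Q), it follows that b₁(Q) ≤ d.

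For a central extension 1 → ℤ/p → Q → Q̄ → 1, the Lyndon–Hochschild–Serre spectral sequence gives

b₂(Q) ≤ b₂(Q̄) + b₁(Q̄) + 1,

|H³(Q,ℂ^×)| ≤ |H³(Q̄,ℂ^×)|·p^{b₂(Q̄)+1}.

The second inequality uses that H^i(ℤ/p,ℂ^×) is ℤ/p, 0, ℤ/p for i = 1, 2, 3. By induction, the first gives b₂(Q) ≤ (d+1)m whenever |Q| = p^m.

The group G is built from the trivial group by n central extensions by ℤ/p. So the number of possibilities for G is at most

∏_{m=0}^{n−1} p^{(d+1)m} ≤ r^{n(n−1)}.

For each of them, the second inequality gives |H³(G,ℂ^×)| ≤ r^{n(n−1)} pⁿ ≤ r^{n²}. Multiplying the two bounds proves the lemma. ∎

*Proof of Theorem 1.2.* In both parts k(G) ≤ r. So G has at most log r nontrivial Sylow subgroups, each belonging to a prime p ≤ r and having class number at most r. The pair (G,[ω]) is determined by its restrictions to these subgroups.

Suppose that each Sylow subgroup has order pⁿ with n ≤ B, where B ≥ 1. By Lemma 4.2, the number of choices for one nontrivial Sylow subgroup, together with its cohomology class, is at most

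r·B·r^{2B²} ≤ r^{4B²}.

Hence the number of pairs (G,[ω]) is at most

(1 + r^{4B²})^{log r} ≤ 2^{5B²M²}.

In part (1), the untwisted double of each Sylow subgroup has rank at most r. Theorem 1.1(1) allows B = 3r^{1/3}M^{10/3}, and then 5B²M² ≤ 45r^{2/3}M⁹.

In part (2), the twisted double of each Sylow subgroup has rank at most r. Corollary 3.2 allows B = (2r)^{1/2}M³, and then 5B²M² = 10rM⁸. ∎

## References

[BMT] B. Baumeister, A. Maróti, H. P. Tong-Viet, *Finite groups have more conjugacy classes*, Forum Math. 29 (2017).

[BNRW1] P. Bruillard, S.-H. Ng, E. C. Rowell, Z. Wang, *Rank-finiteness for modular categories*, J. Amer. Math. Soc. 29 (2016).

[BNRW2] P. Bruillard, S.-H. Ng, E. C. Rowell, Z. Wang, *On classification of modular categories by rank*, Int. Math. Res. Not. (2016).

[DPR] R. Dijkgraaf, V. Pasquier, P. Roche, *Quasi Hopf algebras, group cohomology and orbifold models*, Nuclear Phys. B Proc. Suppl. 18B (1990).

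[J] A. Jaikin-Zapirain, *On the number of conjugacy classes of finite nilpotent groups*, Adv. Math. 227 (2011).

[Ke] T. M. Keller, *Finite groups have even more conjugacy classes*, Israel J. Math. 181 (2011); arXiv:0812.2590.

[Kh] E. I. Khukhro, *p-Automorphisms of Finite p-Groups*, Cambridge University Press, 1998.

[KL] L. G. Kovács, C. R. Leedham-Green, *Some normally monomial p-groups of maximal class and large derived length*, Quart. J. Math. 37 (1986).

[Li] B. Li, *Dimension bounds for modular fusion categories*, arXiv:2612.33047.

[NRW] S.-H. Ng, E. C. Rowell, X.-G. Wen, *Classification of modular data up to rank 12*, arXiv:2308.09670.

[P1] L. Pyber, *Finite groups have many conjugacy classes*, J. London Math. Soc. 46 (1992).
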